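\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calh}{\mathcal H}
\newcommand{\calf}{\mathcal F}
\newcommand{\calk}{\mathcal K}
\newcommand{\call}{\mathcal L}
\newcommand{\calu}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\title{Stochastic Optimal Control with Delay in the Control:\\
the Verification Theorem through Impulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Verification Theorem of Gozzi and Masiero for stochastic control problems with delay in the control. We replace the control by impulses on a time grid and leave the mild solution of the Hamilton-Jacobi-Bellman (HJB) equation untouched, so that neither It\^o's formula nor any smoothing property is needed. We deduce that every mild solution is the value function, and we construct optimal feedbacks. An example shows that, for degenerate noise, one assumption of the original feedback theorem has to be changed.
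\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short and self-contained proof of the main theorem of Gozzi and Masiero \cite{GM2}, the Verification Theorem for a linear stochastic equation with delay in the control.\footnote{Statements and numbers from \cite{GM2} refer to its arXiv version, where the running cost does not depend on the state, in agreement with the erratum \cite{GMerr}.}

The HJB equation of such a problem is infinite dimensional. Its mild solution $v$, studied in \cite{GM1}, is in general only known to have a derivative $\nabla^Bv$ along the image of the control operator $B$. Hence It\^o's formula does not apply to $v$. The usual Girsanov argument is not available either, since the control does not act along the directions of the noise.

The proof in \cite{GM2} follows the method of strong solutions of \cite{G}. It approximates $v$ by smooth solutions $v_n$, uses the partial smoothing of the Ornstein-Uhlenbeck semigroup to prove that $\nabla^Bv_n$ converges, regularizes the state by a resolvent, applies It\^o's formula, and removes the two approximations. Smooth approximation of $v$ is also the route of the recent papers \cite{GMlift,BG,BdF}, and strong solutions are the starting point of \cite{FR}.

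The closest work to ours is that of Federico and Gozzi \cite{FG}, to whom we owe the idea of proving a Dynkin formula directly for the mild solution. They work over an infinite horizon and allow unbounded control operators, which we do not consider. Their proof, which they describe as quite involved, rests on the theory of $\pi$-semigroups. Ours uses the Markov property, the fundamental theorem of calculus and dominated convergence. We obtain:
\begin{itemize}
\item[(A)] the fundamental identity and the Verification Theorem, i.e.\ \cite[Proposition 5.1 and Theorem 5.3]{GM2}, for every mild solution and without the range conditions assumed there (Proposition \ref{prop:fund} and Theorem \ref{th:ver});
\item[(B)] the equality of $v$ with the value function, without the additional assumptions of \cite[Theorem 5.9]{GM2} (Theorem \ref{th:vV});
\item[(C)] existence and uniqueness of the optimal control, in feedback form (Theorem \ref{th:feed}).
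\end{itemize}
No result of \cite{GM1,GM2,FG} is used. All the work for (A) is in Lemma \ref{lm:dynkin}.

Point (C) contains \cite[Theorem 5.7]{GM2} when the diffusion matrix is invertible. When it is degenerate we use a different range condition. A change is unavoidable: Appendix \ref{app} shows that under the conditions of \cite{GM2} the mild solution which defines the feedback need not exist.

\subsection{The argument in a simple case}

Consider the scalar equation
\[
dy(s)=\Big[a_0y(s)+b_0u(s)+\int_{-d}^0b_1(\xi)u(s+\xi)\,d\xi\Big]ds+\sigma\,dW_s ,
\]
rewritten as $dY=(AY+Bu)\,ds+G\,dW$ in $\R\times L^2([-d,0])$, with $Bu=(b_0u,b_1u)$. During $[s,s+h]$ the control displaces the state by $\int_s^{s+h}e^{(s+h-r)A}Bu(r)\,dr$. The semigroup translates $b_1$, so this vector is in general not in $\Imm B$, and $\nabla^Bv$ says nothing about the corresponding increment of $v$.

Suppose instead that the system follows the uncontrolled process $X$ from $X(s)=x$, and receives the whole input $I=\int_s^{s+h}u(r)\,dr$ at time $s+h$. The displacement is now $BI$, which does belong to $\Imm B$. If $F$ denotes the source term of the HJB equation, Hamiltonian included, then
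\[
\E\, v(s+h,X(s+h)+BI)-v(s,x)
=-\E\int_s^{s+h}F(r,X(r))\,dr+\E\int_0^{I}\nabla^Bv(s+h,X(s+h)+Bw)\,dw .
\]
This identity is exact. The first term comes from the definition of mild solution and the second from calculus in one variable. Summing over a grid and letting $h\to0$ gives the Dynkin formula. Letting two parts of a dynamics act in turn is the classical idea behind the product formula of Trotter \cite{T}.

\subsection{Plan of the paper}

\begin{itemize}
\item Sections \ref{sec:prel} and \ref{sec:HJB} describe the control problem and the notion of mild solution.
\item Section \ref{sec:imp} proves the Dynkin formula.
\item Section \ref{sec:ver} deduces (A) in Subsection \ref{ss:ver}, and (B) and (C) in Subsection \ref{ss:feed}.
\item Appendix \ref{app} contains the example. None of the proofs depends on it.
\end{itemize}

\section{Preliminaries on the control problem}\label{sec:prel}

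\subsection{Setting and assumptions}

On a complete probability space $(\Omega,\calf,\mathbb P)$ we consider the equation in $\R^n$
\begin{equation}\label{eq:state}
dy(s)=\Big[a_0y(s)+b_0u(s)+\int_{-d}^0b_1(\xi)u(s+\xi)\,d\xi\Big]ds+\sigma\,dW_s,\qquad s\in[t,T],
\end{equation}
where $y(t)$ and the control on $[t-d,t)$ are given.

\begin{hypothesis}\label{hp:state}
\leavevmode
\begin{itemize}
\item[(i)] $W$ is a Brownian motion in $\R^k$ with augmented filtration $(\calf_s)_{s\ge0}$.
\item[(ii)] $d>0$, $a_0\in\call(\R^n,\R^n)$, $b_0\in\call(\R^m,\R^n)$, $\sigma\in\call(\R^k,\R^n)$, $b_1\in L^2([-d,0],\call(\R^m,\R^n))$.
\item[(iii)] The set $\calu$ of admissible controls consists of the square integrable predictable processes with values in a nonempty closed set $U\subseteq\R^m$.
\end{itemize}
\end{hypothesis}

\subsection{Reformulation in a Hilbert space}

As in \cite{GM2}, the problem is posed in the space $\calh=\R^n\times L^2([-d,0],\R^n)$ of Vinter and Kwong \cite{VK}. For $x=(x_0,x_1)\in\calh$, $w\in\R^m$ and $\theta\in\R^k$ set
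\[
e^{rA}x=\Big(e^{ra_0}x_0+\int_{-(r\wedge d)}^0e^{(r+\xi)a_0}x_1(\xi)\,d\xi,\;\; x_1(\cdot-r)1_{[-d+r,0]}\Big),
\]
$Bw=(b_0w,b_1(\cdot)w)$ and $G\theta=(\sigma\theta,0)$. Then $e^{rA}$ is a $C_0$-semigroup and $B,G$ are bounded. The state starting from $x$ at time $t$ is
\begin{equation}\label{eq:Y}
Y(s)=X(s)+\int_t^se^{(s-r)A}Bu(r)\,dr,\qquad X(s)=e^{(s-t)A}x+\int_t^se^{(s-r)A}G\,dW_r .
\end{equation}
Its first component $Y_0$ is the solution of \eqref{eq:state}, the past of the control being encoded in $x_1$. The stochastic integral equals $(\int_t^se^{(s-r)a_0}\sigma\,dW_r,0)$, so $X$ and $Y$ have continuous paths.

\subsection{The cost and the Hamiltonian}

The cost and the value function are
\[
J(t,x;u)=\E\int_t^T[\ell_0(s)+\ell_1(u(s))]\,ds+\E\,\phi(Y(T)),\qquad V(t,x)=\inf_{u\in\calu}J(t,x;u).
\]
For $p\in\R^m$ and $u\in U$ the Hamiltonians are
\[
H_{CV}(p;u)=\langle p,u\rangle+\ell_1(u),\qquad H_{min}(p)=\inf_{u\in U}H_{CV}(p;u).
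\]

\begin{hypothesis}\label{hp:cost}
\leavevmode
\begin{itemize}
\item[(i)] $\phi(x)=\bar\phi(x_0)$ with $\bar\phi\in C_b(\R^n)$, and $\ell_0\in C([0,T])$.
\item[(ii)] $\ell_1:U\to\R$ is measurable and bounded from below.
\item[(iii)] $H_{min}:\R^m\to\R$ is Lipschitz continuous, with constant $L$.
\end{itemize}
\end{hypothesis}

These are Hypotheses 2.1 and 2.2 of \cite{GM2}. They imply
\begin{equation}\label{eq:Ubdd}
|u|\le L\qquad\text{for all }u\in U,
\end{equation}
as one sees by letting $\lambda\to+\infty$ in $H_{min}(0)-L\lambda|u|\le H_{min}(-\lambda u)\le\ell_1(u)-\lambda|u|^2$.

\section{Mild solutions of the HJB equation}\label{sec:HJB}

For $f:\calh\to\R$, the $B$-derivative $\nabla^Bf(x)\in\R^m$ is the gradient at $w=0$ of $w\mapsto f(x+Bw)$. The Ornstein-Uhlenbeck semigroup is $R_{s-t}[f](x)=\E f(X(s))$, with $X$ as in \eqref{eq:Y}. The HJB equation is formally
\begin{equation}\label{eq:HJB}
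-\partial_tv=\tfrac12\operatorname{Tr}GG^*\nabla^2v+\langle Ax,\nabla v\rangle+\ell_0(t)+H_{min}(\nabla^Bv),\qquad v(T,\cdot)=\phi .
\end{equation}
We use the notion of solution of \cite[Definition 3.4]{GM2}. The letter $C$ denotes constants which may change from line to line.

\begin{definition}\label{df:mild}
A function $v\in C_b([0,T]\times\calh)$ is a mild solution of \eqref{eq:HJB} if:
\begin{enumerate}
\item $\nabla^Bv$ exists and is continuous on $[0,T)\times\calh$, and $|\nabla^Bv(s,x)|\le C(T-s)^{-1/2}$;
\item setting $F(s,x)=\ell_0(s)+H_{min}(\nabla^Bv(s,x))$, we have on $[0,T]\times\calh$
\begin{equation}\label{eq:mild}
v(s,x)=R_{T-s}[\phi](x)+\int_s^TR_{r-s}[F(r,\cdot)](x)\,dr .
\end{equation}
\end{enumerate}
\end{definition}

Write \eqref{eq:mild} at a time $S\ge s$, apply $R_{S-s}$, and subtract the result from \eqref{eq:mild}. This gives
\begin{equation}\label{eq:flow}
v(s,x)=R_{S-s}[v(S,\cdot)](x)+\int_s^SR_{r-s}[F(r,\cdot)](x)\,dr,\qquad 0\le s\le S\le T .
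\end{equation}

\section{Approximation of the control by impulses}\label{sec:imp}

\begin{lemma}\label{lm:dynkin}
Assume Hypotheses \ref{hp:state} and \ref{hp:cost}, and let $v$ be a mild solution of \eqref{eq:HJB}. Then, for all $(t,x)\in[0,T]\times\calh$ and $u\in\calu$,
\begin{equation}\label{eq:dynkin}
\E\,\phi(Y(T))-v(t,x)=\E\int_t^T\big[\langle\nabla^Bv(s,Y(s)),u(s)\rangle-F(s,Y(s))\big]\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $t<T$. Fix $S\in(t,T)$, so that $v$, $\nabla^Bv$ and $F$ are bounded and continuous on $[t,S]\times\calh$. For $N\ge1$ put $h=(S-t)/N$, $t_j=t+jh$, and
\[
I_j=\int_{t_{j-1}}^{t_j}u(r)\,dr,\qquad Y_N(s)=X(s)+\sum_{j\ge1:\ t_j\le s}e^{(s-t_j)A}BI_j,\qquad s\in[t,S].
\]

\medskip\noindent
{\bf Step 1: between two impulses.}
For $s\in[t_{j-1},t_j)$ we have
\[
Y_N(s)=e^{(s-t_{j-1})A}Y_N(t_{j-1})+\int_{t_{j-1}}^se^{(s-r)A}G\,dW_r ,
\]
and at $s=t_j$ the right-hand side is $Y_N(t_j-)$. The variable $Y_N(t_{j-1})$ is $\calf_{t_{j-1}}$-measurable and the integral is independent of $\calf_{t_{j-1}}$. Conditioning on $\calf_{t_{j-1}}$ and using \eqref{eq:flow} on $[t_{j-1},t_j]$, we get
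\begin{equation}\label{eq:free}
\E\,v(t_j,Y_N(t_j-))-\E\,v(t_{j-1},Y_N(t_{j-1}))=-\E\int_{t_{j-1}}^{t_j}F(s,Y_N(s))\,ds .
\end{equation}

\medskip\noindent
{\bf Step 2: across an impulse.}
For $s\in(t_{j-1},t_j]$ put
\[
s_N=t_j,\qquad \widetilde Y_N(s)=Y_N(t_j-)+B\int_{t_{j-1}}^su(r)\,dr .
\]
This path goes from $Y_N(t_j-)$ to $Y_N(t_j)$. The function $w\mapsto v(t_j,Y_N(t_j-)+Bw)$ is of class $C^1$ on $\R^m$, so the fundamental theorem of calculus gives
\begin{equation}\label{eq:jump}
v(t_j,Y_N(t_j))-v(t_j,Y_N(t_j-))=\int_{t_{j-1}}^{t_j}\langle\nabla^Bv(s_N,\widetilde Y_N(s)),u(s)\rangle\,ds .
\end{equation}

\medskip\noindent
{\bf Step 3: the limit.}
Add the expectation of \eqref{eq:jump} to \eqref{eq:free} and sum over $j$:
\begin{equation}\label{eq:sum}
\E\,v(S,Y_N(S))-v(t,x)=\E\int_t^S\big[\langle\nabla^Bv(s_N,\widetilde Y_N(s)),u(s)\rangle-F(s,Y_N(s))\big]\,ds .
\end{equation}
Comparing the sum in $Y_N$ with the integral in \eqref{eq:Y}, and using \eqref{eq:Ubdd}, we find
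\begin{equation}\label{eq:rho}
|Y_N(s)-Y(s)|\le\rho(h):=LT\sup_{|r-r'|\le h}\|e^{rA}B-e^{r'A}B\|+Lh\sup_r\|e^{rA}B\|,
\end{equation}
where $r,r'\in[0,T]$. Since $B$ is defined on $\R^m$, the map $r\mapsto e^{rA}B$ is norm continuous, so $\rho(h)\to0$ as $h\to0$. Also $|\widetilde Y_N(s)-Y_N(s_N)|\le L\|B\|h$, and $Y$ is continuous. Thus both $Y_N(s)$ and $\widetilde Y_N(s)$ tend to $Y(s)$, and bounded convergence in \eqref{eq:sum} yields
\[
\E\,v(S,Y(S))-v(t,x)=\E\int_t^S\big[\langle\nabla^Bv(s,Y(s)),u(s)\rangle-F(s,Y(s))\big]\,ds .
\]
The integrand is dominated by $C(T-s)^{-1/2}$, so we may let $S\uparrow T$.
\end{proof}

\section{The Verification Theorem and Optimal Feedbacks}\label{sec:ver}

\subsection{Fundamental identity and verification}\label{ss:ver}

\begin{proposition}\label{prop:fund}
Assume Hypotheses \ref{hp:state} and \ref{hp:cost}, and let $v$ be a mild solution of \eqref{eq:HJB}. Then, for all $(t,x)\in[0,T]\times\calh$ and $u\in\calu$, the following equality holds in $(-\infty,+\infty]$:
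\begin{equation}\label{eq:fund}
J(t,x;u)=v(t,x)+\E\int_t^T\big[H_{CV}(\nabla^Bv(s,Y(s));u(s))-H_{min}(\nabla^Bv(s,Y(s)))\big]\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Add $v(t,x)+\E\int_t^T[\ell_0(s)+\ell_1(u(s))]\,ds$ to both sides of \eqref{eq:dynkin}.
\end{proof}

\begin{theorem}[Verification Theorem]\label{th:ver}
Assume Hypotheses \ref{hp:state} and \ref{hp:cost}, and let $v$ be a mild solution of \eqref{eq:HJB}.
\begin{itemize}
\item[(i)] We have $v\le V$ on $[0,T]\times\calh$.
\item[(ii)] Fix $(t,x)\in[0,T]\times\calh$. Suppose that $u^*\in\calu$ and the corresponding state $Y^*$ satisfy
\[
u^*(s)\in\arg\min_{u\in U}H_{CV}(\nabla^Bv(s,Y^*(s));u)\qquad\text{for a.e. }s\in[t,T],\ \mathbb P\text{-a.s.}
\]
Then $u^*$ is optimal at $(t,x)$ and $v(t,x)=V(t,x)=J(t,x;u^*)$.
\end{itemize}
\end{theorem}

\begin{proof}
The integrand in \eqref{eq:fund} is nonnegative for every $u$, which gives (i). It vanishes for $u=u^*$, so $V(t,x)\le J(t,x;u^*)=v(t,x)\le V(t,x)$.
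\end{proof}

\begin{remark}
This completes the proof of the main theorem. We used no relation between $B$ and $G$; for instance $\sigma=0$ is allowed. The proof is unchanged if $\ell_0$ is a bounded continuous function of $(s,x)$, and so is the proof of the next theorem.
\end{remark}

\subsection{The equality $v=V$ and optimal feedback controls}\label{ss:feed}

To identify $v$ with $V$ we do not need to solve a closed loop equation. It is enough to sample an almost optimal feedback on a grid and hold it constant in between. This device goes back to Krasovskii and Subbotin \cite{KS}; see \cite{FGS} for $\eps$-optimal controls in Hilbert spaces.

\begin{theorem}\label{th:vV}
Assume Hypotheses \ref{hp:state} and \ref{hp:cost}. Then every mild solution of \eqref{eq:HJB} is equal to $V$. In particular there is at most one.
\end{theorem}

\begin{proof}
Let $v$ be a mild solution, and fix $t<T$, $x\in\calh$ and $\eps>0$. Choose $w_1,w_2,\ldots\in U$ such that the points $(w_i,\ell_1(w_i))$ are dense in the graph of $\ell_1$. Let $\gamma_\eps(p)$ be the first $w_i$ with $H_{CV}(p;w_i)<H_{min}(p)+\eps$. This is a Borel function of $p$.

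Put $h=(T-t)/N$ and $t_j=t+jh$. Define $u^N\in\calu$ and its state $Y^N$ recursively by
\[
u^N(s)=\gamma_\eps(p^N(t_j))\quad\text{for }s\in(t_j,t_{j+1}],\qquad\text{where }p^N(s)=\nabla^Bv(s,Y^N(s)).
\]
Write $\underline s=t_j$ for $s\in(t_j,t_{j+1}]$. Both $H_{min}$ and $H_{CV}(\cdot\,;u)$ are $L$-Lipschitz, so \eqref{eq:fund} gives
\begin{equation}\label{eq:gap}
V(t,x)\le v(t,x)+\eps T+2L\,\E\int_t^T|p^N(s)-p^N(\underline s)|\,ds .
\end{equation}

By \eqref{eq:Y}, the paths of $Y^N-X$ have the modulus of continuity $\rho$ defined in \eqref{eq:rho}. They take values in the closed convex hull $\calk$ of the compact set $\{Te^{rA}Bw:\ r\in[0,T],\ |w|\le L\}$, and $\calk$ is compact. Fix $s<T$ and a path of $X$. Then $\nabla^Bv$ is uniformly continuous on the compact set $[t,s]\times(X([t,T])+\calk)$, and so $p^N(s)-p^N(\underline s)\to0$ as $N\to\infty$. This difference is dominated by $C(T-s)^{-1/2}$. Letting $N\to\infty$ and then $\eps\to0$ in \eqref{eq:gap}, we get $V\le v$. Theorem \ref{th:ver}(i) gives the opposite inequality.
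\end{proof}

For exact feedbacks we need the following assumption, which is \cite[Hypothesis 5.5]{GM2}.

\begin{hypothesis}\label{hp:sel}
The set-valued map $\Gamma(p)=\arg\min_{u\in U}H_{CV}(p;u)$ has a Lipschitz continuous selection $\gamma$.
\end{hypothesis}

The closed loop equation, in mild form, is
\begin{equation}\label{eq:cle}
Y(s)=X(s)+\int_t^se^{(s-r)A}B\gamma(\nabla^Bv(r,Y(r)))\,dr,\qquad s\in[t,T].
\end{equation}
To solve it we show that $\nabla^Bv$ is Lipschitz in $x$. This is the only point where the noise must be related to the control. We use the condition
\begin{equation}\label{eq:range}
\Imm\,(e^{rA}B)_0\subseteq\Imm\,(e^{ra_0}\sigma)\qquad\text{for all }r\in[0,T],
\end{equation}
which is automatic if $\sigma$ is onto. The proof below combines a predictor, as in Artstein \cite{A}, a short time steering estimate of the kind proved by Seidman \cite{S}, and the Gronwall argument indicated in the proof of \cite[Theorem 5.7]{GM2}.

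\begin{lemma}\label{lm:lip}
Assume Hypotheses \ref{hp:state} and \ref{hp:cost}, and let $v$ be a mild solution of \eqref{eq:HJB}. Suppose either that $\sigma$ is onto, or that $\bar\phi$ is Lipschitz and \eqref{eq:range} holds. Then
\begin{equation}\label{eq:lip}
\nabla^Bv(s,\cdot)\text{ is Lipschitz on $\calh$, uniformly for $s$ in compact subsets of }[0,T).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: reduction to $\R^n$.}
Let $\Pi_sx=(e^{(T-s)A}x)_0$, which maps $\calh$ onto $\R^n$. By \eqref{eq:Y}, $J(s,x;u)$ depends on $x$ only through $\Pi_sx$. Since $v=V$, we can write
\[
v(s,x)=f(s,\Pi_sx),\qquad\nabla^Bv(s,x)=q(s,\Pi_sx),
\]
where $\langle q(s,z),w\rangle$ is the derivative of $f(s,\cdot)$ at $z$ along $\Pi_sBw$. Taking $x=(e^{-(T-s)a_0}z,0)$ shows that $f$ and $q$ are continuous. With $Z_{s,r}=\int_s^re^{(T-\tau)a_0}\sigma\,dW_\tau$, formula \eqref{eq:flow} becomes
\begin{equation}\label{eq:f}
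f(s,z)=\E f(S,z+Z_{s,S})+\int_s^S\big[\ell_0(r)+\E H_{min}(q(r,z+Z_{s,r}))\big]\,dr .
\end{equation}

\medskip\noindent
{\bf Step 2: a formula for $q$.}
By the Cayley-Hamilton theorem, the entries of $\tau\mapsto e^{-\tau a_0}$ solve a monic linear differential equation of order $n$ with constant coefficients. Every solution $\eta$ of this equation satisfies
\[
\eta(0)^2\le\frac Ch\int_0^h\eta(\tau)^2\,d\tau,\qquad 0<h\le T .
\]
Indeed, $\eta(h\,\cdot)$ solves a monic equation whose coefficients are polynomials in $h$. For that equation the squared $L^2(0,1)$ norm of a solution is a positive definite quadratic form in its Cauchy data. The form depends continuously on $h\in[0,T]$, so it is uniformly positive.

Let $\kappa_h$ be the solution which represents the functional $\eta\mapsto\eta(0)$ in the scalar product of $L^2(0,h)$. Then $\|\kappa_h\|_{L^2(0,h)}\le Ch^{-1/2}$, and $\int_0^he^{-\tau a_0}\kappa_h(\tau)\,d\tau$ is the identity matrix. Consequently, for $\theta\in\R^k$, adding the drift $\kappa_{r-s}(\cdot-s)\theta$ to $W$ on $[s,r]$ adds $e^{(T-s)a_0}\sigma\theta$ to $Z_{s,r}$. Put $M_{s,r}=\int_s^r\kappa_{r-s}(\tau-s)\,dW_\tau$. For bounded Borel $g$, the Cameron-Martin formula gives
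\begin{equation}\label{eq:CM}
\frac{d}{d\lambda}\Big|_{\lambda=0}\E\,g(z+\lambda e^{(T-s)a_0}\sigma\theta+Z_{s,r})=\E\big[g(z+Z_{s,r})\langle\theta,M_{s,r}\rangle\big],
\qquad \E|M_{s,r}|\le\frac{C}{\sqrt{r-s}} .
\end{equation}
By \eqref{eq:range}, $\Pi_sB=e^{(T-s)a_0}\sigma\,\Theta(s)$, where $\Theta(s)=\sigma^{+}e^{-(T-s)a_0}\Pi_sB$ is continuous on $[0,T]$ and $\sigma^+$ is the pseudoinverse. Since $\int_s^T(r-s)^{-1/2}(T-r)^{-1/2}dr=\pi$, we may differentiate \eqref{eq:f} under the integral. For $s<S$ we obtain
\begin{equation}\label{eq:q}
q(s,z)=\Theta(s)^*\Big(\E\big[f(S,z+Z_{s,S})M_{s,S}\big]+\int_s^S\E\big[H_{min}(q(r,z+Z_{s,r}))M_{s,r}\big]\,dr\Big).
\end{equation}

\medskip\noindent
{\bf Step 3: the Lipschitz bound.}
If $\bar\phi$ is Lipschitz, take $S=T$. If $\sigma$ is onto, take any $S<T$. In both cases $f(S,\cdot)$ is Lipschitz: in the second, \eqref{eq:CM} covers all directions of $\R^n$, and we apply it to \eqref{eq:f} written on $[S,T]$.

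For $\zeta\in\R^n$ let $\delta(s)=\sup_z|q(s,z+\zeta)-q(s,z)|$. This function is lower semicontinuous and integrable, and \eqref{eq:q} gives
\[
\delta(s)\le C|\zeta|(S-s)^{-1/2}+C\int_s^S(r-s)^{-1/2}\delta(r)\,dr .
\]
Substituting this inequality into itself, we get $\delta(s)\le C|\zeta|(S-s)^{-1/2}+C\int_s^S\delta(r)\,dr$. Gronwall's lemma yields $\delta(s)\le C|\zeta|(S-s)^{-1/2}$, which proves \eqref{eq:lip}.
\end{proof}

\begin{theorem}\label{th:feed}
Assume Hypotheses \ref{hp:state}, \ref{hp:cost} and \ref{hp:sel}, and let $v$ be a mild solution of \eqref{eq:HJB}. Suppose that $\sigma$ is onto, or that $\bar\phi$ is Lipschitz and \eqref{eq:range} holds, or more generally that \eqref{eq:lip} holds. Then, for every $(t,x)\in[0,T)\times\calh$, equation \eqref{eq:cle} has a unique solution $Y_\gamma$, and
\[
u_\gamma(s)=\gamma(\nabla^Bv(s,Y_\gamma(s))),\qquad s\in[t,T),
\]
is the unique optimal control at $(t,x)$.
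\end{theorem}

\begin{proof}
By \eqref{eq:lip}, Picard iteration solves \eqref{eq:cle} uniquely, path by path, on each $[t,S]$ with $S<T$. The iterates are adapted, hence so is the solution. It extends continuously to $T$ because $|\gamma|\le L$. Thus $u_\gamma$ is admissible, and it is optimal by Theorem \ref{th:ver}.

For uniqueness we first check that $\Gamma(p)=\{\gamma(p)\}$. If $u\in\Gamma(p)$, the minimality of $u$ at $p$ and of $\gamma(p')$ at $p'$ gives $\langle p'-p,\gamma(p')-u\rangle\le0$. Taking $p'=p+\lambda(\gamma(p)-u)$ and letting $\lambda\downarrow0$, we get $u=\gamma(p)$. Now, since $v=V$, any optimal control makes the integrand of \eqref{eq:fund} vanish. Its state therefore solves \eqref{eq:cle}, and the control equals $u_\gamma$ almost everywhere.
\end{proof}

\begin{remark}\label{rm:range}
In place of \eqref{eq:range}, the paper \cite{GM2} assumes one of the following:
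\begin{align}
&\Imm(e^{ra_0}b_0)\subseteq\Imm\sigma\ \text{ for all }r>0,\qquad \Imm b_1(\xi)\subseteq\Imm\sigma\ \text{ for a.e. }\xi;\label{eq:GMa}\\
&\Imm\,(e^{rA}B)_0\subseteq\Imm\sigma\ \text{ for all }r>0.\label{eq:GMb}
\end{align}
Each implies \eqref{eq:range} when $\Imm\sigma$ is invariant under $a_0$, in particular when $\sigma$ is invertible. In that case Theorem \ref{th:feed} contains \cite[Theorem 5.7]{GM2}.

In general, as Appendix \ref{app} shows, neither condition guarantees that a mild solution exists. So the existence result recalled in \cite[Theorem 3.5]{GM2}, and with it the degenerate case of \cite[Theorem 5.7]{GM2}, cannot hold as stated. The reason can be seen in \cite[formula (4.7)]{GM2}. There the Gaussian variable enters through $e^{sa_0}z_0$, so the Cameron-Martin shift should be $e^{-sa_0}(e^{tA}Bk)_0$ rather than $(e^{tA}Bk)_0$. Condition \eqref{eq:range} takes this factor into account. We do not know whether \eqref{eq:cle} is always well posed when \eqref{eq:range} fails and a mild solution nevertheless exists. Theorems \ref{th:ver} and \ref{th:vV} are not affected, since they hold for every mild solution.
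\end{remark}

\appendix
\section{An example with degenerate noise}\label{app}

\begin{proposition}
For each of the conditions \eqref{eq:GMa} and \eqref{eq:GMb} there are data which satisfy it, together with Hypotheses \ref{hp:state}, \ref{hp:cost} and \ref{hp:sel}, such that $\bar\phi$ and $\nabla H_{min}$ are Lipschitz and \eqref{eq:HJB} has no mild solution.
\end{proposition}

\begin{proof}
{\bf Step 1: the data.}
Let $n=2$, $m=k=1$, $T=1$, $U=[-1,1]$, $\ell_0=0$, $\ell_1(u)=u^2/2$, and
\[
a_0=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad\sigma=\begin{pmatrix}\eps\\0\end{pmatrix}.
\]
Then $\nabla H_{min}(p)=\gamma(p)$ is the projection of $-p$ on $U$, and $H_{min}(p)=-p^2/2$ for $|p|\le1$.
\begin{itemize}
\item For \eqref{eq:GMa} take $d=1$, $b_0=0$, $b_1\equiv(1,0)$. Then $(e^{rA}B)_0=(r,r^2/2)$ for $r\le1$.
\item For \eqref{eq:GMb} take $d=2$, $b_0=(1,0)$, $b_1(\xi)=-(\frac12,1+\frac\xi2)$. Then $(e^{rA}B)_0=(\max\{1-\frac r2,0\},0)$.
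\end{itemize}
Let $\nu=(1,-1)$. The scalar process $z(s)=\langle\nu,\Pi_sY(s)\rangle$ solves
\[
dz(s)=b(s)u(s)\,ds+\eps s\,dW_s,
\]
where $b(s)=(1-s^2)/2$ in the first case and $b(s)=(1+s)/2$ in the second. In both cases $0\le b\le1$ and $b(0)=1/2$. Put
\[
\alpha(s)=e^{s-1},\qquad\mu(s)=\frac2\pi\int_0^sb(r)^2\alpha(r)\,dr,\qquad\bar\phi(y)=\mu(1)\cos\frac{\langle\nu,y\rangle}{\mu(1)},
\]
and choose $\eps>0$ so that $\eps s\le\mu(s)$ on $[0,1]$.

\medskip\noindent
{\bf Step 2: a Burgers equation.}
We have $V(s,x)=g(s,\langle\nu,\Pi_sx\rangle)$, where $g$ is the value function of the scalar problem. On each interval $[s_0,1]$ with $s_0>0$ that problem is uniformly parabolic, with smooth bounded data and a compact control set. Hence $g$ is there a classical solution of its HJB equation, with bounded derivatives \cite[Sections IV.3 and IV.4]{FS}. The terminal cost is $1$-Lipschitz in $z$, so $|g_z|\le1$ and only the quadratic part of $H_{min}$ is involved. By parabolic regularity $P=-g_z$ is a classical solution, for $s>0$, of
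\[
P_s+\tfrac12\eps^2s^2P_{zz}+b^2PP_z=0,\qquad P(1,z)=\sin(z/\mu(1)).
\]
By symmetry $P$ vanishes at $z=0$ and at $z=\pi\mu(1)$. By the maximum principle $P\ge0$ in between.

\medskip\noindent
{\bf Step 3: a barrier.}
For $\vartheta=z/\mu(s)\in[0,\pi]$ let $Q(s,z)=\alpha(s)\sin\vartheta$. Then
\[
Q_s+\tfrac12\eps^2s^2Q_{zz}+b^2QQ_z=\alpha\Big(1-\frac{\eps^2s^2}{2\mu^2}\Big)\sin\vartheta+\frac{b^2\alpha^2}{\mu}\Big(\sin\vartheta-\frac{2\vartheta}\pi\Big)\cos\vartheta\ \ge0 ,
\]
because $\sin\vartheta-2\vartheta/\pi$ and $\cos\vartheta$ both change sign from positive to negative at $\pi/2$. Thus $D=P-Q$ satisfies
\[
D_s+\tfrac12\eps^2s^2D_{zz}+b^2PD_z+b^2Q_zD\le0 .
\]
Moreover $D=0$ at $s=1$, and $D\ge0$ at $\vartheta=0$ and $\vartheta=\pi$. The maximum principle on each $[s_0,1]$ gives $D\ge0$. Hence, for all $s\in(0,1]$,
\[
P(s,0)=0,\qquad P(s,\pi\mu(s)/2)\ge1/e .
\]
At the point $x=((0,-z),0)$ we have $\nabla^BV(s,x)=-b(s)P(s,z)$. Since $\mu(s)\to0$ and $b(s)\to1/2$ as $s\downarrow0$, the function $\nabla^BV$ has no limit at $(s,x)=(0,0)$. So $V$ is not a mild solution, and by Theorem \ref{th:vV} there is none.
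\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Z. Artstein, \emph{Linear systems with delayed controls: a reduction}, IEEE Trans. Automat. Control 27 (1982), 869--879.

\bibitem{BdF} G. Bolli and F. de Feo, \emph{Optimal control of stochastic Volterra integral equations with completely monotone kernels and stochastic differential equations on Hilbert spaces with unbounded control and diffusion operators}, arXiv:2602.17578.

\bibitem{BG} G. Bolli and F. Gozzi, \emph{Lifting and partial smoothing for stationary HJB equations and related control problems in infinite dimensions}, arXiv:2510.25894.

\bibitem{FGS} G. Fabbri, F. Gozzi and A. \'Swi\c{e}ch, \emph{Verification theorem and construction of $\epsilon$-optimal controls for control of abstract evolution equations}, arXiv:0706.1339.

\bibitem{FR} G. Fabbri and F. Russo, \emph{HJB equations in infinite dimension and optimal control of stochastic evolution equations via generalized Fukushima decomposition}, arXiv:1701.07992.

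\bibitem{FG} S. Federico and F. Gozzi, \emph{Verification theorems for stochastic optimal control problems in Hilbert spaces by means of a generalized Dynkin formula}, Ann. Appl. Probab. 28 (2018); arXiv:1702.05642.

\bibitem{FS} W. H. Fleming and H. M. Soner, \emph{Controlled Markov Processes and Viscosity Solutions}, 2nd ed., Springer, 2006.

\bibitem{G} F. Gozzi, \emph{Regularity of solutions of a second order Hamilton-Jacobi equation and application to a control problem}, Comm. Partial Differential Equations 20 (1995), 775--826.

\bibitem{GM1} F. Gozzi and F. Masiero, \emph{Stochastic optimal control with delay in the control I: solving the HJB equation through partial smoothing}, SIAM J. Control Optim. 55 (2017), 2981--3012; arXiv:1607.06502.

\bibitem{GM2} F. Gozzi and F. Masiero, \emph{Stochastic optimal control with delay in the control II: verification theorem and optimal feedbacks}, SIAM J. Control Optim. 55 (2017), 3013--3038; arXiv:1607.06508.

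\bibitem{GMerr} F. Gozzi and F. Masiero, Erratum to \cite{GM1} and \cite{GM2}, SIAM J. Control Optim. (2021), doi:10.1137/21M1407434.

\bibitem{GMlift} F. Gozzi and F. Masiero, \emph{Lifting partial smoothing to solve HJB equations and stochastic control problems}, arXiv:2306.06016.

\bibitem{KS} N. N. Krasovskii and A. I. Subbotin, \emph{Game-Theoretical Control Problems}, Springer, 1988.

\bibitem{S} T. I. Seidman, \emph{How violent are fast controls?}, Math. Control Signals Systems 1 (1988), 89--95.

\bibitem{T} H. F. Trotter, \emph{On the product of semi-groups of operators}, Proc. Amer. Math. Soc. 10 (1959), 545--551.

\bibitem{VK} R. B. Vinter and R. H. Kwong, \emph{The infinite time quadratic control problem for linear systems with state and control delays: an evolution equation approach}, SIAM J. Control Optim. 19 (1981), 139--153.

\end{thebibliography}

\end{document}
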